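# A doubling proof of the Polymath theorem on homogeneous length functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. H. J. Polymath proved that every homogeneous pseudo-length function on a group is pulled back from a Banach space. The difficulty is to show that commutators have length zero. We prove this in a few lines: replacing $x$ by $x^2$ doubles the length of $[x,y]$, yet this length is bounded independently of $x$. The same argument improves the constant in Polymath's quantitative theorem from $5$ to $2$, which we show is optimal.

## 1. Introduction

A *pseudo-length function* on a group $G$ is a map $\ell:G\to[0,\infty)$ such that, for all $g,h\in G$,
$$\ell(e)=0,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gh)\le \ell(g)+\ell(h).$$
It is a *length function* if $\ell(g)>0$ for all $g\ne e$. It is *homogeneous* if $\ell(g^n)=|n|\,\ell(g)$ for all $g\in G$ and $n\in\mathbb Z$. We write $[g,h]=ghg^{-1}h^{-1}$.

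**Theorem 1** (Polymath [P, Theorem 1.2]). *Let $\ell$ be a homogeneous pseudo-length function on a group $G$. Then there are a real Banach space $\mathbb B$ and a homomorphism $\phi:G\to\mathbb B$ such that $\ell(g)=\|\phi(g)\|$ for all $g\in G$. If $\ell$ is a length function, then $\phi$ is injective.*

### The known proof

The simplest previous proof that I know is the original one in [P]. Gadgil's later account [G] describes the same argument and its computer-assisted discovery. It proves $\ell([x,y])=0$ in four stages.

1. It shows that $\ell$ is invariant under conjugation.
2. It proves a splitting lemma in four variables: if $u$ is conjugate to both $wv$ and $zw^{-1}$, then $2\ell(u)\le\ell(v)+\ell(z)$.
3. By a carefully chosen substitution, it deduces that $f(m,k)=\ell(x^m[x,y]^k)$ satisfies
$$2f(m,k)\le f(m-1,k)+f(m+1,k-1).$$
4. It iterates this inequality along a random walk with drift on $\mathbb Z^2$. A variance estimate then gives $n\,\ell([x,y])=f(0,n)=O(\sqrt n)$.

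The Banach space then comes from a standard construction.

### What is new

We remove stages 3 and 4 entirely, so there is no two-parameter family of words, no recurrence and no random walk. Of stage 2 we need only the degenerate case $v=e$: a product of two conjugate elements is twice as long as either factor. We prove this directly.

The new observation is that this case already suffices, because $[x^2,y]$ is a product of two conjugates of $[x,y]$. Section 2 gives the complete proof of Theorem 1 and uses no result from [P].

The shorter argument also gives a sharp quantitative statement, proved in Section 3.

**Theorem 2.** *Let $G$ be a group, let $c\in\mathbb R$, and let $\ell:G\to\mathbb R$ satisfy*
$$\ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^2)\ge2\ell(g)-c\qquad(g,h\in G).$$
*Then $\ell([x,y])\le 2c$ for all $x,y\in G$. The factor $2$ is optimal, even among length functions.*

Under the same hypotheses, [P, Proposition 2.1] gives the bound $5c$, and the authors remark that the factor $5$ is probably not optimal.

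## 2. Proof of Theorem 1

**Step 1. Conjugate elements have equal length.** For $g,h\in G$ and $n\ge1$,
$$n\,\ell(ghg^{-1})=\ell(gh^ng^{-1})\le n\,\ell(h)+2\ell(g).$$
Dividing by $n$ and letting $n\to\infty$ gives $\ell(ghg^{-1})\le\ell(h)$. Equality follows because conjugacy is symmetric. Since $[g,h]=(ghg^{-1})h^{-1}$, we also get
$$\ell([g,h])\le 2\ell(h).\tag{1}$$

**Step 2. If $a$ and $b$ are conjugate, then $2\ell(b)\le\ell(ab)$.** The element $a^nb^n$ is a product of $n$ conjugates of $ab$, by induction from
$$a^{k+1}b^{k+1}=\bigl(a^k(ab)a^{-k}\bigr)\cdot a^kb^k.$$
Write $a=gbg^{-1}$. Then $[b^n,g]=b^na^{-n}$, so
$$b^{2n}=[b^n,g]\cdot a^nb^n.\tag{2}$$
By homogeneity and Step 1, it follows that $2n\,\ell(b)\le 2\ell(g)+n\,\ell(ab)$. Divide by $n$ and let $n\to\infty$.

**Step 3. Commutators have length zero.** Fix $y\in G$ and put $M=\sup_{x\in G}\ell([x,y])$, which is finite by (1). For every $x\in G$,
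$$[x^2,y]=\bigl(x[x,y]x^{-1}\bigr)\cdot[x,y].\tag{3}$$
The two factors are conjugate, so Step 2 gives
$$2\ell([x,y])\le\ell([x^2,y])\le M.$$
Taking the supremum over $x$ gives $2M\le M$. Hence $M=0$.

**Step 4. The standard passage to a Banach space.** The set $N=\{g\in G:\ell(g)=0\}$ is a subgroup. By Step 3 it contains all commutators, so it is normal and $A=G/N$ is abelian. By the triangle inequality, $\ell$ is constant on cosets of $N$. It therefore descends to a homogeneous length function on $A$, and in particular $A$ is torsion-free.

Write $A$ additively. It embeds in the rational vector space $V=A\otimes_{\mathbb Z}\mathbb Q$. The elements of $V$ are the fractions $a/n$ with $a\in A$ and $n\ge1$, where $a/n=b/m$ exactly when $ma=nb$. Put
$$\|a/n\|=\ell(a)/n.$$
By homogeneity this is well defined and satisfies $\|qv\|=|q|\,\|v\|$ for $q\in\mathbb Q$. It vanishes only at $0$, and the triangle inequality follows by passing to a common denominator.

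Let $\mathbb B$ be the completion of $V$. Addition and the norm extend to $\mathbb B$ by continuity. Scalar multiplication extends to $\mathbb R\times\mathbb B$ because
$$\|qv-q'v'\|\le|q|\,\|v-v'\|+|q-q'|\,\|v'\|.$$
Thus $\mathbb B$ is a real Banach space. The composite $\phi:G\to A\to V\to\mathbb B$ satisfies $\|\phi(g)\|=\ell(g)$. Its kernel is $N$, which is trivial when $\ell$ is a length function. $\blacksquare$

## 3. Proof of Theorem 2

This section is not needed for Theorem 1.

### The bound

We repeat Steps 1–3 for the homogenization of $\ell$. For $g\in G$, the numbers $u_k=2^{-k}\ell(g^{2^k})$ satisfy
$$u_k-2^{-k-1}c\le u_{k+1}\le u_k\qquad(k\ge0).$$
They therefore converge to a limit $\lambda(g)$, and
$$\lambda(g)\le\ell(g)\le\lambda(g)+c.\tag{4}$$
Below, $n$ tends to infinity through powers of $2$.

The inequality $\ell(gh^ng^{-1})\le\ell(h^n)+\ell(g)+\ell(g^{-1})$ shows, as in Step 1, that $\lambda$ is conjugation invariant. By (4), we get
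$$\ell(ghg^{-1})\le\lambda(h)+c,\qquad \ell([g,h])\le K(h),\tag{5}$$
where $K(h)=\lambda(h)+c+\ell(h^{-1})$ does not depend on $g$.

Let $a=gbg^{-1}$. Since $a^nb^n$ is a product of $n$ conjugates of $ab$, (2) and (5) give
$$\ell(b^{2n})\le K(g)+n\bigl(\lambda(ab)+c\bigr).$$
Dividing by $n$ and taking the limit, we obtain
$$2\lambda(b)\le\lambda(ab)+c.\tag{6}$$

Fix $y$ and put $M=\sup_{x\in G}\lambda([x,y])$, which is at most $K(y)$ by (4) and (5). Applying (6) to the factorization (3) gives $2M\le M+c$, so $M\le c$. By (4), $\ell([x,y])\le M+c\le 2c$.

### Optimality

Let $G$ be the group, under composition, of increasing homeomorphisms $g:\mathbb R\to\mathbb R$ satisfying $g(t+1)=g(t)+1$. The maximal displacement $\max_t|g(t)-t|$ is a length function on $G$. Hence so is its ceiling,
$$\ell(g)=\Bigl\lceil\,\max_t|g(t)-t|\,\Bigr\rceil.$$

We claim that $\ell(g^2)\ge2\ell(g)-1$. This is clear for $g=e$, so let $\ell(g)=k\ge1$. After replacing $g$ by $g^{-1}$ if necessary, there is a point $t$ with $g(t)>t+k-1$. Then
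$$g(g(t))>g(t+k-1)=g(t)+k-1>t+2k-2,$$
so $\ell(g^2)\ge2k-1$. Thus the hypotheses of Theorem 2 hold with $c=1$.

Define $x,y\in G$ by interpolating linearly between the following values and then extending by the rule $g(t+1)=g(t)+1$:
$$x(0.6)=0.3,\qquad x(0.9)=1.2,\qquad x(1.6)=1.3,$$
$$y(0.3)=0,\qquad y(0.6)=0.9,\qquad y(1.3)=1.$$
Applying $y^{-1}$, $x^{-1}$, $y$ and $x$ in turn sends
$$0\mapsto0.3\mapsto0.6\mapsto0.9\mapsto1.2.$$
So $[x,y](0)=1.2$, and $\ell([x,y])\ge2=2c$. $\blacksquare$

## 4. Sources of the ingredients

Steps 1 and 4 are as in [P], where the construction in Step 4 is credited to Khare and Rajaratnam. The statement of Step 2 is a special case of Polymath's splitting lemma. Its proof uses their device of taking high powers to make a conjugating element negligible.

Identity (3) is a classical commutator identity. Together, (2) and (3) write $[x,y]^{2n}$ as a product of $n+1$ commutators. Identities of this type go back to Culler [C]; see also Calegari and Zhuang [CZ].

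Showing that a bounded defect vanishes because it can be doubled is the pattern of the short proofs of the Mazur–Ulam theorem by Väisälä [V] and Nica [N]. Homogenization is standard in the theory of quasimorphisms. The group in the optimality example, and the existence of commutators in it with displacement greater than $1$, are familiar from the Milnor–Wood inequality [W].
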